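\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{epigraph}
\usepackage{hyperref}

\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\let\ge\geqslant
\let\le\leqslant

\title[Real plane curves on hypersurfaces]{On sharp lower bounds for the number of real plane curves on real hypersurfaces}
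\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct signed counts of real plane curves of any degree on real projective hypersurfaces, with one real point as a constraint. The counts do not depend on the topology of the hypersurface and, unlike those of linear subspaces, remain non-trivial when its degree is even. We compute them in closed form and prove that they are the exact minima of the numbers of real solutions.
\end{abstract}

\maketitle

\setlength\epigraphwidth{.55\textwidth}
\epigraph{Entre deux v\'erit\'es du domaine r\'eel, le chemin le plus facile et le plus court passe bien souvent par le domaine complexe}{P.~Painlev\'e}

\section{Introduction}

\subsection{The problem}
A nonsingular real cubic surface contains at least three real lines, and this number is a signed count \cite{S}. Okonek and Teleman \cite{OT} and Finashin and Kharlamov \cite{FK1} extended this count to hypersurfaces of any odd degree $d$, where it gives $d!!$. A count of real $3$-planes followed in \cite{FK2}. None of these numbers changes when the hypersurface crosses a wall of singular ones and its real locus undergoes a surgery.

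For even $d$ these methods give no lower bound: the real locus may be empty, and then there are no real linear subspaces (see \cite[Section 3.1]{FK2}). Assuming that a real point exists does not help, since a small sphere contains no line either.

Real points are successfully used as constraints in Welschinger's counts of rational curves on surfaces and $3$-folds \cite{W1,W2}. On del Pezzo surfaces of degree at most $3$, suitable sums of Welschinger numbers are invariant under wall-crossing as well \cite{FK3}. In higher dimensions, real Gromov--Witten invariants are defined under orientability assumptions and with restrictions on real constraints \cite{G,GZ}. Whether a signed count gives an optimal bound is a separate question; for surfaces, see \cite{W3}.

So, one may ask: {\it Do real hypersurfaces of arbitrary degree and dimension carry non-zero signed counts of curves which survive wall-crossing, and what is the least possible number of real curves in such a count?} We answer both parts for plane curves, of arbitrary genus, constrained by one real point.

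\subsection{Main results}\label{results}
Throughout the paper $m,n$ are positive integers with $mn$ even, and
\begin{equation}\label{dimension}
d=m+n,\qquad N=\tfrac12mn+2 .
\end{equation}
We consider a real hypersurface $X\subset\PP^N$ of degree $d$ and a real point $p\in\PP^N$. If $p\in X$, we count the plane curves of degree $m$ in $X$ that pass through $p$. If $p\notin X$, we count those whose plane passes through $p$. In both cases \eqref{dimension} is the condition for the expected dimension to be zero. A curve is called real if it is invariant under complex conjugation. Generic pairs $(X,p)$ form a non-empty Zariski open set, specified in Section \ref{zeros}.

Put
\[
P(j)=\prod_{i=1}^{j}i!!,\qquad \Pi=\frac{P(d)}{P(m)P(n)},\qquad
B(a,b)=\begin{cases}\dbinom{\lfloor (a+b)/2\rfloor}{\lfloor a/2\rfloor}&\text{if $ab$ is even},\\[8pt] 0&\text{if $ab$ is odd},\end{cases}
\]
and define
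\begin{equation}\label{W}
W^\delta_{d,m}=B\bigl(\lfloor m/2\rfloor-\delta,\ \lfloor n/2\rfloor\bigr)\,\Pi,\qquad \delta=0,1.
\end{equation}
The value $\delta=1$ refers to the case $p\in X$, in which we always assume $m\ge2$. The value $\delta=0$ refers to $p\notin X$. A real point of $X$ is called {\it elliptic} if the second fundamental form of $X_\R$ at this point is definite.

\begin{theorem}\label{on}
Let $(X,p)$ be a generic real pair with $p\in X$. Assume that either $d\equiv2,3\bmod 4$, or $p$ is elliptic. Then the real plane curves of degree $m$ in $X$ passing through $p$, counted with the signs defined in Section \ref{signs}, sum up to $\pm W^1_{d,m}$. In particular, there are at least $W^1_{d,m}$ of them.
\end{theorem}

\begin{theorem}\label{off}
Let $(X,p)$ be a generic real pair with $p\notin X$. Then the real plane curves of degree $m$ in $X$ whose planes contain $p$, counted with signs, sum up to $\pm W^0_{d,m}$. In particular, there are at least $W^0_{d,m}$ of them.
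\end{theorem}

No assumption on $X_\R$ is made in Theorem \ref{off}; it may be empty. Neither bound can be improved.

\begin{theorem}\label{sharp}
For all $m,n,\delta$ as above, there is a non-empty open set of generic real pairs $(X,p)$ for which the number of real curves in question is exactly $W^\delta_{d,m}$. If $\delta=1$, the point $p$ can be taken elliptic.
\end{theorem}

The formula is especially simple for conics and quartics.

\begin{cor}\label{examples}
{\rm (1)} For $d\ge3$, $d\equiv2,3\bmod4$, the least number of real conics through a generic real point of a generic real hypersurface of degree $d$ in $\PP^d$ is $\frac12d!$. For elliptic points the same holds for every $d\ge3$.

{\rm (2)} For every $d\ge5$, the least number of real plane quartics on a generic real hypersurface of degree $d$ in $\PP^{2d-6}$ whose planes contain a given real point of $\PP^{2d-6}$ is $\frac1{48}\lfloor d/4\rfloor\,d!\,(d-2)!$. \qed
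\end{cor}

Denote by $C^\delta_{d,m}$ the corresponding number of complex curves. In the logarithmic scale, the minimum is its square root.

\begin{theorem}\label{growth}
Fix $m$ and $\delta$, and let $d\to\infty$ along the values with $W^\delta_{d,m}\ne0$. Then
\[
\log W^\delta_{d,m}=\tfrac12md\log d+O(d),\qquad \log C^\delta_{d,m}=md\log d+O(d).
\]
\end{theorem}

\begin{remark}
One case is left undecided: we do not determine the minimum over non-elliptic points $p\in X$ when $d\equiv0,1\bmod4$. See Section \ref{limits}.
\end{remark}

\subsection{Plan of the paper}
In Section \ref{prelim} we define the signs and prove that their sum is invariant. In Section \ref{proofs} we perturb a union of concentric spheres so that all real solutions have the same sign. This computes the sum and proves its sharpness at once. Theorem \ref{growth} is proved in Section \ref{asymptotics}. Section \ref{concluding} contains numerical values, an extension to complete intersections, and comments on the remaining case.

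Two of our tools have appeared before. The oriented Grassmannian of $2$-planes is treated as a complex quadric in the count of lines in \cite{FK1}. A wall-crossing invariant count with one real point is evaluated in \cite[Section 4]{FK3} by shrinking the component through this point to a solitary node (cf. also \cite{W3}); our degenerate hypersurface has such a node when $\delta=1$.

\section{Preliminaries}\label{prelim}

\subsection{Plane curves as zeros of a section}\label{zeros}
Choose a real affine chart $V=\R^N$ with origin $p$. Real planes through $p$ correspond to $2$-dimensional subspaces $U\subset V$. For a vector space $U$, let $\cP_j(U)=\cP^0_j(U)$ be the space of polynomials of degree $\le j$ on $U$, and let $\cP^1_j(U)$ be the subspace of those vanishing at $0$. We write $\cP_j$ and $\cP_j^\delta$ for the resulting vector bundles over the Grassmannian of $2$-planes. The hypersurface is given by a polynomial
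\[
F=F_0+F_1+\dots+F_d\in\cP^\delta_d(V),
\]
where $F_j$ is homogeneous of degree $j$.

The curves to be counted are the points $(U,[g])$ of the projective bundle $\PP(\cP_m^\delta)$ such that
\begin{equation}\label{factor}
F|_U=gh\quad\text{for some }h\in\cP_n(U).
\end{equation}
These are the zeros of the section $s_F$ induced by $F$ in the vector bundle $E$ with fibers $\cP_d^\delta(U)/g\,\cP_n(U)$. Since
\begin{equation}\label{ranks}
\binom{d+2}2-\binom{m+2}2-\binom{n+2}2+1=mn=2(N-2),
\end{equation}
the rank of $E$ equals the dimension of $\PP(\cP^\delta_m)$.

All this makes sense over $\C$, and the sections $s_F$ generate $E$. By Bertini's theorem, for $F$ in a non-empty Zariski open set $X$ is nonsingular, all complex zeros of $s_F$ are non-degenerate, and they represent nonsingular curves. We call such $F$, and the corresponding pairs $(X,p)$, {\it generic}.

\subsection{Weight decomposition}\label{weights}
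Let $q$ be the standard positive definite quadratic form on $V$, and let
\[
Q=\{[v]\in\PP(V\otimes\C)\mid q(v)=0\}.
\]
This is a connected complex manifold of dimension $N-2\ge1$. The map $[v]\mapsto U=\langle\re v,\im v\rangle$ is the double covering of the real Grassmannian by the oriented one. From now on all real bundles are pulled back to $Q$.

Write the points of $U$ as $wv+\bar w\bar v$ with $w\in\C$. Then $q|_U$ is a positive multiple of $|w|^2$, and each $f\in\cP_j(U)$ has a unique expansion
\begin{equation}\label{expansion}
f=f^{(0)}(q)+\sum_{k=1}^{j}2\re\bigl(f^{(k)}(q)\,w^k\bigr).
\end{equation}
Here $f^{(0)}\in\R[s]$, $f^{(k)}\in\C[s]$, and $\deg f^{(k)}\le (j-k)/2$ for all $k\ge0$. Replacing $v$ by $\lambda v$ multiplies $f^{(k)}$ by $\lambda^k$. Let $S_j\subset\R[s]$ be the space of polynomials of degree $\le j/2$, with $S_j=0$ for $j<0$. We obtain an isomorphism of real vector bundles
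\begin{equation}\label{splitting}
\cP_j\cong S_j\oplus\bigoplus_{k=1}^{j}S_{j-k}\otimes_\R\cO_Q(k).
\end{equation}
For $\cP^1_j$ one imposes $f^{(0)}(0)=0$ in the first summand. We call the summand with index $k$ the part of {\it weight} $k$. The part of weight $0$ is a trivial bundle with a monomial basis, and the other parts are complex. Thus all the bundles $\cP^\delta_j$ are oriented.

Two properties follow directly from \eqref{expansion}.
\begin{enumerate}
\item[(a)] Multiplication by a real polynomial $\varphi(q)$ multiplies each $f^{(k)}$ by $\varphi$.
\item[(b)] If $H$ is a real form of degree $k\ge1$ on $V$, then $(q^iH)|_U$ has only the weights $k,k-2,\dots$, and its part of weight $k$ is $H(v)s^i$. This part is holomorphic in $v$.
\end{enumerate}

\subsection{Signs and wall-crossing}\label{signs}
Let $M$ be the real projective bundle $\PP(\cP^\delta_m)$ over $Q$, and put
\[
\cZ=\{(F,y)\in\cP_d^\delta(V)\times M\mid s_F(y)=0\}.
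\]
This is a vector bundle over $M$, and $\dim\cZ=\dim\cP^\delta_d(V)$. The projection $\pi:\cZ\to\cP_d^\delta(V)$ is proper, since $M$ is compact. Its regular values are the polynomials $F$ for which all real zeros of $s_F$ are non-degenerate. Each real curve appears twice in $\pi^{-1}(F)$, once for each orientation of its plane.

Let $\cZ^\circ\subset\cZ$ be the open set where $h(0)\ne0$ in \eqref{factor}. There we normalize $g$ and $h$ by $h(0)=1$. Put
\[
\cA=\{([v],g,h)\mid g\in\cP^\delta_m(U)\smallsetminus\{0\},\ h\in1+\cP^1_n(U)\}.
\]
Then $\pi^{-1}(F)\cap\cZ^\circ$ is the zero set of the section
\[
t_F([v],g,h)=gh-F|_U
\]
of $\cP^\delta_d$ over $\cA$. By \eqref{ranks}, $\dim\cA=\rk\cP^\delta_d$, and both $\cA$ and $\cP_d^\delta$ are oriented by \eqref{splitting}. We define the {\it sign} of a non-degenerate zero of $t_F$ as the sign of its Jacobian. The manifold $\cZ^\circ$ is cut out transversally by the equation $t_F=0$ in $\cP^\delta_d(V)\times\cA$. Hence it has an orientation for which the signs are the local degrees of $\pi$. It is an affine bundle over $\cA$, so it is connected.

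Since $mn$ is even,
\begin{equation}\label{floors}
\lfloor m/2\rfloor+\lfloor n/2\rfloor=\lfloor d/2\rfloor .
\end{equation}
Therefore the parts of weight $0$ in $\cP^\delta_m\oplus\cP^1_n$ and in $\cP^\delta_d$ have equal ranks, and so do the complex parts of $T\cA$ and $\cP_d^\delta$. The substitution $v\mapsto\bar v$ is the identity on the former and is anti-linear on the latter. So it preserves the signs, and each real curve gets a well-defined sign.

Define an open convex set $\Omega\subset\cP^\delta_d(V)$ by
\[
\Omega=\{F_0>0\}\ \text{ if }\delta=0,\qquad \Omega=\{F_2\text{ is positive definite}\}\ \text{ if }\delta=1.
\]

\begin{proposition}\label{invariance}
{\rm (1)} We have $\pi^{-1}(\Omega)\subset\cZ^\circ$, and the sum of signs is the same for all regular values $F\in\Omega$.

{\rm (2)} If $\delta=1$ and $d\equiv2,3\bmod4$, the orientation of $\cZ^\circ$ extends to $\cZ$. With signs defined as the local degrees of $\pi$, their sum is the same for all regular values $F\in\cP^1_d(V)$.
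\end{proposition}

\begin{proof}
(1) If $\delta=0$, then $g(0)h(0)=F_0\ne0$. If $\delta=1$ and $h(0)=0$, then $F_2|_U$ is the product of the linear parts of $g$ and $h$, so it is not definite. This proves the inclusion. Hence $\pi^{-1}(\Omega)\to\Omega$ is a proper map of oriented manifolds with connected target, and the sum of signs is half of its degree.

(2) Let $\zeta$ be the first Stiefel--Whitney class of the tautological line bundle $L$ on $M$. The vertical tangent bundle of $M$ is stably isomorphic to $\cP^1_m\otimes L^*$, and $E=\cP^1_d/(L\otimes\cP_n)$. As $Q$ and all the bundles $\cP^\delta_j$ are orientable, $w_1(\cZ)$ is the pull-back of
\begin{equation}\label{w1}
w_1(M)+w_1(E)=(\rk\cP^1_m+\rk\cP_n)\,\zeta=\Bigl(\binom{d+2}2-mn\Bigr)\zeta=\binom{d+2}2\zeta .
\end{equation}
This class vanishes for $d\equiv2,3\bmod4$. Then $\cZ$ is orientable, and since $\cZ^\circ$ is connected, its orientation extends. The extension is still invariant under $v\mapsto\bar v$, because $\cZ$ is connected. It remains to take the degree of the proper map $\pi$.
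\end{proof}

\begin{lemma}\label{chart}
If $p\notin X$, or if $p$ is an elliptic point of $X$, then in a suitable real affine chart with origin $p$ the hypersurface has an equation $F\in\Omega$.
\end{lemma}

\begin{proof}
In the first case it is enough to choose the sign of $F$. In the second case, choose it so that $F_2$ is positive definite on $\ker F_1$. The change of chart $x\mapsto x/(1+cF_1(x))$ replaces $F$ by $\sum_jF_j\cdot(1+cF_1)^{d-j}$. The quadratic part of this polynomial is $F_2+c(d-1)F_1^2$, which is positive definite for large $c$.
\end{proof}

\section{Proof of Theorems \ref{on}, \ref{off} and \ref{sharp}}\label{proofs}

\subsection{Concentric spheres}\label{spheres}
Put $a=\lfloor m/2\rfloor-\delta$ and $b=\lfloor n/2\rfloor$. Fix a polynomial $\Psi\in\R[s]$ of degree $a+b$ with $\Psi(0)=1$, having simple roots of which at most one is real. Let
\[
\Phi(s)=s^\delta\Psi(s),\qquad F^*=\Phi(q).
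\]
By \eqref{floors} we have $\deg F^*\le d$, and clearly $F^*\in\Omega$.

By a {\it splitting} we mean a pair $(\varphi,\psi)=(s^\delta\alpha,\psi)$, where $\alpha,\psi\in\R[s]$ satisfy
\[
\alpha\psi=\Psi,\qquad \deg\alpha=a,\quad\deg\psi=b,\qquad \alpha(0)=\psi(0)=1.
\]
Splittings correspond to conjugation invariant $a$-element sets of roots of $\Psi$. So there are exactly $B(a,b)$ of them.

\begin{lemma}\label{fiber}
The fiber $\pi^{-1}(F^*)$ is the disjoint union, over all splittings, of the copies $\{g=\varphi(q),\ h=\psi(q)\}$ of $Q$.
\end{lemma}

\begin{proof}
On any plane $U$, the polynomial $q-c$ with $c\ne0$ is irreducible over $\C$, and $q$ is irreducible over $\R$. So every real factor of $\Phi(q)|_U$ is a real polynomial in $q$. If $\varphi(q)\psi(q)=\Phi(q)$ with $2\deg\varphi\le m$ and $2\deg\psi\le n$, then \eqref{floors} forces $\deg\varphi=\lfloor m/2\rfloor$ and $\deg\psi=\lfloor n/2\rfloor$. With the normalization $\psi(0)=1$, the pair is a splitting.
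\end{proof}

Fix a splitting. Along the corresponding copy of $Q$, the derivative of $t_{F^*}$ in the direction of the fibers of $\cA\to Q$ is
\[
\mu:\cP^\delta_m\oplus\cP^1_n\to\cP^\delta_d,\qquad \mu(\dot g,\dot h)=\psi(q)\,\dot g+\varphi(q)\,\dot h .
\]
By property (a), it preserves weights and is complex linear in positive weights.

\begin{lemma}\label{cokernel}
{\rm (1)} The map $\mu$ is injective.

{\rm (2)} Its part $\mu_0$ of weight $0$ is an isomorphism, and the sign of $\det\mu_0$ is the same for all splittings.

{\rm (3)} Its cokernel is $\cK=\bigoplus_{k=1}^dK_k\otimes_\R\cO_Q(k)$, where
\[
K_k=S_{d-k}/(\psi S_{m-k}+\varphi S_{n-k}).
\]
The dimensions $r_k=\dim K_k$ satisfy $\sum_kr_k=N-2$ and $\prod_kk^{r_k}=\Pi$.
\end{lemma}

\begin{proof}
(1) The polynomials $\varphi(q)$ and $\psi(q)$ are coprime. So an element of the kernel has the form $(u\,\varphi(q),-u\,\psi(q))$ for a polynomial $u$. One of $m,n$ is even, which means that $\deg\varphi(q)=m$ or $\deg\psi(q)=n$. Hence $u$ is a constant, and $\dot h(0)=0$ gives $u=0$.

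(2) After division by $s^\delta$, the map $\mu_0$ becomes $(\dot\alpha,\dot\psi)\mapsto\psi\dot\alpha+\alpha\dot\psi$, where $\deg\dot\alpha\le a$, $\deg\dot\psi\le b$ and $\dot\psi(0)=0$. The constant term of the image is $\dot\alpha(0)$, and the complementary block is the Sylvester matrix of $\alpha$ and $\psi$. Thus, up to a sign depending only on $a$ and $b$,
\[
\det\mu_0=\Res(\alpha^*,\psi^*),\qquad \alpha^*=s^a\alpha(1/s),\quad\psi^*=s^b\psi(1/s).
\]
The polynomials $\alpha^*$ and $\psi^*$ are monic and coprime. One of them has no real roots, so it has even degree and is positive on $\R$. The resultant is the product of its values at the roots of the other. These roots are real or come in conjugate pairs, so the product is positive.

(3) The formula for $\cK$ follows from (2) and \eqref{splitting}. By (1) and \eqref{ranks}, the real rank of $\cK$ is $2(N-2)$. Also by (1),
\[
r_k=\dim S_{d-k}-\dim S_{m-k}-\dim S_{n-k}.
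\]
Finally, $\dim S_{j-k}$ is the number of integers $i\equiv k\bmod2$ with $k\le i\le j$. Therefore $\prod_kk^{\dim S_{j-k}}=\prod_{i\le j}i!!=P(j)$.
\end{proof}

\subsection{An almost holomorphic perturbation}\label{perturbation}
A polynomial $G\in\cP^1_d(V)$ defines a section $[v]\mapsto G|_U$ of $\cP_d^\delta$. For a given splitting, denote its image in $\cK$ by $\overline G$.

\begin{lemma}\label{positive}
There is $G\in\cP^1_d(V)$ such that, for every splitting, the section $\overline G$ has exactly $2\Pi$ zeros, all of them non-degenerate and positive with respect to the complex orientations of $Q$ and $\cK$.
\end{lemma}

\begin{proof}
Choose real forms $H_{k,i}$ of degree $k$ on $V$, for $1\le k\le d$ and $0\le i\le(d-k)/2$. Let $\sigma$ be the holomorphic section of $\cK$ whose part of weight $k$ is the class of $\sum_iH_{k,i}(v)s^i$. In a basis of $K_k$, this part is a collection of $r_k$ real forms of degree $k$. Every such collection occurs, because $S_{d-k}\to K_k$ is onto.

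By Lemma \ref{cokernel}(3), we have $N-2=\dim_\C Q$ forms in total. Real points are Zariski dense in the space of coefficients. So, by the theorems of Bertini and B\'ezout, for a generic real choice of the $H_{k,i}$ the section $\sigma$ has exactly $2\prod_kk^{r_k}=2\Pi$ zeros on the quadric $Q$, all non-degenerate. They are positive because $\sigma$ is holomorphic. There are finitely many splittings, so one choice serves them all.

Now let
\[
G=\sum_{k=1}^d\eta^k\sum_iq^iH_{k,i},\qquad \eta>0 .
\]
By property (b), the part of weight $k$ of $G|_U$ equals
\[
\eta^k\sum_iH_{k,i}(v)s^i+O(\eta^{k+2}).
\]
Multiply the part of weight $k$ of $\overline G$ by $\eta^{-k}$. This changes neither the zeros nor their signs, and the resulting section tends to $\sigma$ in the $C^1$-topology as $\eta\to0$. Since $Q$ is compact, any sufficiently small $\eta$ will do.
\end{proof}

\begin{proposition}\label{model}
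For $G$ as in Lemma \ref{positive} and small $\e>0$, the polynomial $F^\e=F^*+\e G$ belongs to $\Omega$ and is a regular value of $\pi$. It has exactly $W^\delta_{d,m}$ real curves, all of the same sign.
\end{proposition}

\begin{proof}
Since $\pi$ is proper, $\pi^{-1}(F^\e)$ lies in any prescribed neighborhood of $\pi^{-1}(F^*)$ when $\e$ is small. In particular, it is empty if $B(a,b)=0$. Otherwise, by Lemma \ref{fiber}, it is enough to work near the copy of $Q$ given by a splitting.

Write $g=\varphi(q)+\dot g$ and $h=\psi(q)+\dot h$. The equation $t_{F^\e}=0$ reads
\begin{equation}\label{local}
\mu(\dot g,\dot h)+\dot g\dot h-\e\,G|_U=0 .
\end{equation}
Lift each $K_k$ to a subspace of $S_{d-k}$. This gives a decomposition $\cP^\delta_d=\operatorname{im}\mu\oplus\cK$. Since $\mu$ is injective, the implicit function theorem shows that the first component of \eqref{local} has a unique small solution $(\dot g,\dot h)$. It is smooth in $([v],\e)$ and vanishes at $\e=0$. Substitute it into the second component and divide by $-\e$. We get an equation on $Q$,
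\[
\overline G+O(\e)=0,
\]
with the estimate valid in the $C^1$-topology. By Lemma \ref{positive}, it has exactly $2\Pi$ solutions, all non-degenerate and positive.

The corresponding zeros of $t_{F^\e}$ are non-degenerate. Since $\dim_\R Q=\rk_\R\cK$ is even, their sign is the sign of the isomorphism
\[
(\cP^\delta_m\oplus\cP^1_n)\oplus\cK\to\cP^\delta_d
\]
given by $\mu$ and the lifting. This isomorphism is complex linear in positive weights, so its sign is that of $\det\mu_0$. By Lemma \ref{cokernel}(2), it does not depend on the splitting.

Altogether $\pi^{-1}(F^\e)$ consists of $2B(a,b)\Pi$ points of the same sign, and each curve is represented twice.
\end{proof}

\subsection{End of the proof}
By Propositions \ref{invariance}(1) and \ref{model}, the sum of signs is $\pm W^\delta_{d,m}$ for all regular values $F\in\Omega$. Together with Lemma \ref{chart}, this proves Theorem \ref{off} and the elliptic case of Theorem \ref{on}. The case $d\equiv2,3\bmod4$ follows in the same way from Proposition \ref{invariance}(2).

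Since $\pi$ is proper and $F^\e$ is a regular value, the number of real curves is constant in a neighborhood of $F^\e$ in $\Omega$. Generic polynomials form a dense open subset of this neighborhood. For $\delta=1$, their quadratic part is positive definite, so $p$ is elliptic. This proves Theorem \ref{sharp}. \qed

\section{Proof of Theorem \ref{growth}}\label{asymptotics}

For fixed $m$, the factor $B(a,b)$ is bounded by a polynomial in $d$, and $P(m)\Pi=\prod_{j=d-m+1}^dj!!$. Since $\log j!!=\frac12j\log j+O(j)$, we get
\begin{equation}\label{logPi}
\log\Pi=\tfrac12md\log d+O(d),
\end{equation}
which gives the first formula. It remains to estimate $C^\delta_{d,m}$ from both sides.

\subsection{Lower estimate}
\begin{lemma}\label{lower}
If $W^\delta_{d,m}\ne0$, then $C^\delta_{d,m}\ge\Pi(2\Pi-1)$.
\end{lemma}

\begin{proof}
Complex planes on which $q$ is non-degenerate are doubly covered by the pairs $([v],[v'])\in Q\times Q$ with $q(v,v')\ne0$. In the coordinates $wv+w'v'$, expansion \eqref{expansion} takes the form
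\[
f=f^{(0)}(q)+\sum_{k\ge1}\bigl(f^{(k)}(q)\,w^k+f^{(-k)}(q)\,w'^k\bigr).
\]
Fix a splitting. The map $\mu$ is injective for the same reason as before, and its cokernel is the sum of the pull-backs of $\cK$ from the two factors. The rescaled section from the proof of Lemma \ref{positive} tends to $(\sigma(v),\sigma(v'))$.

Two distinct points of $Q$ impose independent conditions on forms of any positive degree, and $q(v,v')=0$ is a hypersurface in $Q\times Q$. So, for generic $H_{k,i}$, no two distinct zeros of $\sigma$ satisfy $q(v,v')=0$. The limit section then has $2\Pi(2\Pi-1)$ non-degenerate zeros.

By the implicit function theorem, applied as in Proposition \ref{model}, these zeros persist for small $\eta$ and then for small $\e$. They give $\Pi(2\Pi-1)$ non-degenerate complex zeros of $s_{F^\e}$, which survive a small perturbation of $F^\e$ to a generic polynomial.
\end{proof}

\subsection{Upper estimate}
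The number $C^\delta_{d,m}$ is the top Chern number of the complex bundle $E$. Let $x_1,x_2$ be the Chern roots of $U^*$. Assign the weight $\chi(\nu)=ix_1+jx_2$ to a monomial $\nu$ with exponents $(i,j)$. By the localization formula for a projective bundle, the push-forward of $c_{\rm top}(E)$ to the Grassmannian is the symmetric polynomial
\[
\Theta=\sum_{\nu}\ \frac{\prod_{\lambda}\chi(\lambda)}{\prod_{\nu'\ne\nu}\bigl(\chi(\nu')-\chi(\nu)\bigr)}.
\]
Here $\nu,\nu'$ run over the monomials of $\cP^\delta_m$, and $\lambda$ runs over the monomials of $\cP^\delta_d$ not contained in $\nu\cP_n$. The integral of $\Theta$ over the Grassmannian is the coefficient of $x_1^{N-1}x_2^{N-2}$ in $(x_1-x_2)\Theta$.

Consider the torus $|x_1|=1$, $|x_2|=m+1$. On it, each factor of a denominator has absolute value at least $1$. Each numerator has $\rk E=md+O(1)$ factors, of absolute value at most $(m+1)d$. The number of summands depends only on $m$ and $\delta$. By Cauchy's inequality,
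\[
\log C^\delta_{d,m}\le md\log d+O(d).
\]
Together with Lemma \ref{lower} and \eqref{logPi}, this proves Theorem \ref{growth}. \qed

\section{Concluding remarks}\label{concluding}

\subsection{Some values}
Formula \eqref{W} gives the following minima. An asterisk marks the cases where Theorem \ref{on} assumes $p$ elliptic.
\[
\begin{array}{c|c|c|r|r}
d&m&N&W^0_{d,m}&W^1_{d,m}\\ \hline
3&2&3&3&3\phantom{^*}\\
4&2&4&0&12^*\\
5&2&5&0&60^*\\
5&3&5&0&60^*\\
6&2&6&360&360\phantom{^*}\\
6&4&6&360&0\phantom{^*}\\
7&2&7&2520&2520\phantom{^*}\\
7&3&8&12600&12600\phantom{^*}\\
8&4&10&1209600&604800^*
\end{array}
\]
The value $W^1_{3,2}=3$ agrees with the count of conics through a real point of a cubic surface in \cite{FK3}. For $m=d-1$ our curves are residual to the lines of $X$, and \eqref{W} gives the number $d!!$ of \cite{FK1,OT}. For conics, the complex number is known exactly: $C^1_{d,2}=2^{-d-1}(2d)!-\frac12(d!)^2$, see \cite{BH}. For example, among the $3483000$ conics through a generic real point of a generic real sextic in $\PP^6$ at least $360$ are real, and this bound is attained.

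\subsection{Complete intersections}
For conics, the method extends to Fano complete intersections of index one.

\begin{proposition}
Let $d_1,\dots,d_c\ge2$ and $N=\sum d_i\ge3$, and assume that $\sum\binom{d_i}2$ is odd. Then the least number of real conics through a generic real point of a generic real complete intersection of multidegree $(d_1,\dots,d_c)$ in $\PP^N$ is $\frac12\prod d_i!$.
\end{proposition}

\begin{proof}
Take $M=\PP(\cP^1_2)$ and $E=\bigoplus_i\cP^1_{d_i}/g\,\cP_{d_i-2}$, so that $\rk E=2N=\dim M$. As in \eqref{w1},
\[
w_1(M)+w_1(E)=\Bigl(5+\sum_i\binom{d_i}2\Bigr)\zeta=0 .
\]
Hence the signed count does not depend on the equations.

Let all $c$ equations be equal to $q$. The zero set is then the single copy $\{[g]=[q]\}$ of $Q$. Its normal bundle is $\cP^1_2/\R q\cong\cO_Q(1)\oplus\cO_Q(2)$, and $E$ restricts to $\bigoplus_i\bigoplus_{k=1}^{d_i}\cO_Q(k)$. Up to sign, the normal derivative of the section is the diagonal embedding. So its cokernel is a sum of $N-2$ line bundles $\cO_Q(k)$, and the product of their degrees $k$ is $\frac12\prod d_i!$.

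Perturb each equation as in Lemma \ref{positive}, with independently chosen forms $H_{k,0}$. The argument of Proposition \ref{model} gives exactly $\prod d_i!$ non-degenerate zeros in $M$. They have the same sign, since $Q$ is connected, and they represent $\frac12\prod d_i!$ real conics.
\end{proof}

\subsection{The remaining case}\label{limits}
For $\delta=1$ and $d\equiv0,1\bmod4$, the class \eqref{w1} is non-zero, so $\cZ$ is not orientable. The sign of a curve then switches when the residual curve $\{h=0\}$ passes through $p$. This cannot happen at an elliptic point, but at other points our argument gives no invariant count. We do not know whether the number of real curves can drop below $W^1_{d,m}$ there. The first instance is that of conics through a non-elliptic point of a real quartic $3$-fold.

\end{document}
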